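\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introSharp}{Theorem~\ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\ddH}{\vec{d}_{\mathrm{H}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\sys}{sys}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[The Gromov--Hausdorff distance in metric graphs]{Lower bounding the Gromov--Hausdorff distance in metric graphs by deleting a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

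\begin{abstract}
Let $X$ be a subset of a finite connected metric graph $G$, and suppose that no leaf of $G$ is a farthest point from $X$.
Adams, Majhi, Manin, Virk, and Zava proved that $\dgh(G,X)=\dH(G,X)$ once $\dgh(G,X)$ is below $\frac1{24}$ of the shortest edge length in the core of $G$.
We give a one-page proof of their theorem.
If the equality failed, then deleting a farthest point from $X$ would neither disconnect $G$ nor lower its first Betti number, and only a leaf can be deleted in this way.
The proof works up to the larger threshold of $\frac1{12}$ of the length of the shortest loop, and an example shows that this constant is optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subset $X$ of a metric space $Z$ can be compared with $Z$ in two ways.
The Hausdorff distance $\dH(Z,X)$ is the radius of the largest hole that $X$ leaves in $Z$.
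The Gromov--Hausdorff distance $\dgh(Z,X)$ forgets the inclusion and compares only the two metrics.
The former is easy to evaluate and bounds the latter from above, so one would like to know when a reverse inequality holds.

Adams, Frick, Majhi, and McBride~\cite{HvsGH} obtained reverse inequalities, up to a constant factor, for sufficiently dense subsets of closed Riemannian manifolds.
Analogues are now known for normed spaces~\cite{Jung} and for Euclidean submanifolds of positive reach~\cite{BO}.
For metric graphs, Adams, Majhi, Manin, Virk, and Zava~\cite{AMMVZ} gave conditions under which the two distances are equal, and their result for finite trees was extended to infinite trees in~\cite{IMT}.

The main theorem of~\cite{AMMVZ} treats an arbitrary finite graph.
To our knowledge its only proof is the original one, which follows the simple loops of the graph one at a time.
It uses a Borsuk--Ulam theorem for maps into trees to show that the image of a simple loop, under a continuous map of small distortion, contains a simple loop.
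Two further arguments show that this loop is unique and that different loops yield different loops.
The trees hanging off the core are treated separately, after the map has been modified so that its image comes close to the leaves.
Our purpose is to replace all of this by a single count of vertices and edges.

\subsection*{Overview of our results}
Write $\partial G$ for the set of leaves of $G$, write $\sys(G)$ for the length of its shortest simple loop, and write $e(G_0)$ for the length of the shortest edge in its core (see Section~\ref{sec:background}).

\begin{introMain}
Let $X$ be a nonempty subset of a finite connected metric graph $G$.
When $G$ has leaves, assume that $\ddH(\partial G,X)<\dH(G,X)$.
Then
\[
\dgh(G,X)\ge\min\left\{\dH(G,X),\tfrac{\sys(G)}{12}\right\}.
\]
In particular, $\dgh(G,X)<\frac{e(G_0)}{24}$ implies $\dgh(G,X)=\dH(G,X)$.
\end{introMain}

The last sentence is the main theorem of~\cite[Section~6]{AMMVZ}.
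Since $\sys(G)\ge e(G_0)$, our threshold is at least twice as large, which gives a negative answer to the first open question of that paper.
Trees have $\sys(G)=\infty$, so the theorem for trees in~\cite[Section~4]{AMMVZ} is included as well.
(The separate threshold $\frac\pi3$ for the unit circle in~\cite[Section~5]{AMMVZ} is not; there our bound gives $\frac\pi6$.)

Here is the idea.
Let $p$ be a farthest point from $X$.
If the inequality fails, then a correspondence of small distortion yields a continuous map $f\colon G\to G\setminus\{p\}$, and it shows that $G\setminus\{p\}$ is connected.
Choosing approximate preimages gives a left homotopy inverse of $f$.
Hence
\[
b_1(G)\le b_1(G\setminus\{p\})=b_1(G)+1-\deg(p),
\]
and $p$ is a leaf.
The argument has no cases and never uses the core.
Its only topological inputs are the homotopy invariance of first homology and the formula for the first Betti number $b_1$ of a graph.

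The ingredients have precedents.
Extending a function along geodesics so that it misses a hole in $X$ comes from~\cite{AMMVZ}, and our connectedness step adapts their argument for trees.
Mapping to $X$ and back in order to preserve homology is the strategy of~\cite{HvsGH}, where it is applied to \v{C}ech complexes and the fundamental class; related round trips appear in~\cite{Majhi} and~\cite[Theorem~2.2]{RM}.
The principle that a map with small fibers has a left homotopy inverse goes back to Eilenberg~\cite{Eilenberg}.
What we add is the observation that one such round trip, followed by the count above, proves the whole theorem.
No result from these papers is used.

We also check that the short proof loses nothing in the constant.

\begin{introSharp}
For every $\eps>0$, some finite connected metric graph $G$ with $\sys(G)=12$ has a subset $X\supseteq\partial G$ with $\dH(G,X)\ge6$ and $\dgh(G,X)\le1+\eps$.
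\end{introSharp}

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:graphs} contains the entire proof of Theorem~\ref{thm:main}.
The example in Section~\ref{sec:sharp} is independent of that proof, and Section~\ref{sec:conclusion} lists two questions.

\section{Background and notation}
\label{sec:background}

The definitions and facts in this section are standard; see~\cite{BBI} for the metric ones and~\cite{Hatcher} for the topological ones.

\subsection{Metric graphs}
A \emph{finite metric graph} $G$ has a finite vertex set $V$ and a finite set $E$ of edges of positive length, and it carries the shortest-path metric $d$.
Self-loops and multiple edges are allowed, and $G$ is always connected.
The \emph{leaves} are the vertices of degree one.
Subdividing edges changes neither the metric nor the set $\partial G$ of leaves.
The first Betti number $b_1(G)=\dim H_1(G;\mathbb{Q})$ equals $|E|-|V|+1$.

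The \emph{systole} $\sys(G)$ is the least length of a simple loop.
The \emph{core} $G_0$ is the smallest connected subgraph that contains all simple loops, and $e(G_0)$ is the least length of one of its edges.
For a tree, both numbers are $\infty$.
A simple loop is a union of edges of $G_0$, so $\sys(G)\ge e(G_0)$.

Any two points of $G$ are joined by a \emph{geodesic}, meaning a shortest path parametrized by $[0,1]$ at constant speed.
Each point on a geodesic of length $\ell$ is within $\frac\ell2$ of one of its endpoints.
Every function $V\to G$ extends to a continuous map $G\to G$: send each edge to a geodesic between the images of its endpoints.
We call such a map a \emph{geodesic extension}.

\subsection{Hausdorff and Gromov--Hausdorff distances}
For nonempty $A,X\subseteq G$, put $d(a,X)=\inf_{x\in X}d(a,x)$ and $\ddH(A,X)=\sup_{a\in A}d(a,X)$.
The Hausdorff distance from $G$ to its subset $X$ is $\dH(G,X)=\ddH(G,X)$.
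As $G$ is compact, there is a point $p\in G$ with $d(p,X)=\dH(G,X)$; we call it a \emph{farthest point} from $X$.

A \emph{correspondence} between metric spaces $A$ and $B$ is a set $\cR\subseteq A\times B$ that projects onto both factors.
Its \emph{distortion} $\dis(\cR)$ is the supremum of $|d(a,a')-d(b,b')|$ over all $(a,b),(a',b')\in\cR$.
The \emph{Gromov--Hausdorff distance} is $\dgh(A,B)=\frac12\inf_\cR\dis(\cR)$.
For $X\subseteq G$ one always has $\dgh(G,X)\le\dH(G,X)$.

\section{Metric graphs with coefficient $1$}
\label{sec:graphs}

We start with a standard fact, which is the only place where the systole enters.

\begin{lemma}
\label{lem:homotopy}
A continuous map $h\colon G\to G$ with $d(a,h(a))<\frac{\sys(G)}2$ for all $a\in G$ is homotopic to the identity.
\end{lemma}

\begin{proof}
The geodesic $\gamma_a$ from $a$ to $h(a)$ is unique, since the union of two different ones would contain a simple loop shorter than $\sys(G)$.
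If $a_n\to a$, then every uniform limit of a subsequence of $(\gamma_{a_n})$ is a geodesic from $a$ to $h(a)$, so $\gamma_{a_n}\to\gamma_a$ uniformly by the Arzel\`a--Ascoli theorem.
Thus $(a,t)\mapsto\gamma_a(t)$ is a homotopy.
\end{proof}

\begin{proposition}
\label{prop:leaf}
Let $X\subseteq G$ be nonempty.
If $\dgh(G,X)<\min\bigl\{\dH(G,X),\frac{\sys(G)}{12}\bigr\}$, then every farthest point $p$ from $X$ is a leaf.
\end{proposition}

\begin{proof}
Choose $r$ with $\dgh(G,X)<r<\min\bigl\{d(p,X),\frac{\sys(G)}{12}\bigr\}$.
Then choose $\eps>0$ and a correspondence $\cR\subseteq G\times X$ with $\dis(\cR)<2r-5\eps$.
Subdivide $G$ so that $p$ is a vertex, there are no self-loops, and all edges have length at most $\eps$.
We will use the following observation twice:
\begin{equation}
\label{eq:avoid}\tag{$*$}
\parbox{0.85\textwidth}{If $(a,x),(a',x')\in\cR$ and $d(a,a')\le\eps$, then each point on a geodesic from $x$ to $x'$ is within $r-2\eps$ of $x$ or $x'$. In particular, this geodesic avoids $p$.}
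\end{equation}
It holds because $d(x,x')<2r-4\eps$ and $d(p,X)>r$.

\step{Step 1: Map $G$ into $G\setminus\{p\}$.}
For each vertex $v$, pick $f(v)\in X$ with $(v,f(v))\in\cR$, and let $f\colon G\to G$ be a geodesic extension.
By~\eqref{eq:avoid}, $f$ misses $p$.

\step{Step 2: Show that $G\setminus\{p\}$ is connected.}
Let $U$ be the path component of $G\setminus\{p\}$ containing $f(G)$.
Given $x\in X$, take $a$ with $(a,x)\in\cR$ and a vertex $v$ within $\eps$ of $a$.
By~\eqref{eq:avoid}, a geodesic from $x$ to $f(v)$ avoids $p$.
Hence $X\subseteq U$.
If a point $q\ne p$ were outside $U$, then every path from $q$ to $X$ would pass through $p$.
This would give $d(q,X)=d(q,p)+d(p,X)>d(p,X)$, which is impossible because $p$ is a farthest point.

\step{Step 3: Map back.}
For each vertex $w$, let $g(w)$ be a vertex whose image under $f$ is as close to $w$ as possible, and let $g\colon G\to G$ be a geodesic extension.
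We claim that $g\circ f$ is homotopic to the identity.

Fix $a\in G$.
By~\eqref{eq:avoid}, an edge containing $a$ has an endpoint $v$ with $d(f(v),f(a))\le r-2\eps$.
Let $w_1,w_2$ be the endpoints of an edge containing $f(a)$.
By the choice of $g(w_i)$,
\[
d\bigl(f(g(w_i)),f(a)\bigr)\le d\bigl(f(g(w_i)),w_i\bigr)+\eps\le d\bigl(f(v),w_i\bigr)+\eps\le d\bigl(f(v),f(a)\bigr)+2\eps\le r.
\]
So $f$ sends the three vertices $v,g(w_1),g(w_2)$ to within $r$ of the same point.
Their pairwise distances are therefore at most $2r+\dis(\cR)<4r-\eps$.
The point $g(f(a))$ lies on a geodesic from $g(w_1)$ to $g(w_2)$, so it is within $2r$ of some $g(w_i)$.
Passing through $v$ and this $g(w_i)$, we get
\[
d\bigl(a,g(f(a))\bigr)\le\eps+(4r-\eps)+2r=6r<\tfrac{\sys(G)}2,
\]
and Lemma~\ref{lem:homotopy} proves the claim.

\step{Step 4: Count.}
By Steps 1 and 3, the identity of $H_1(G;\mathbb{Q})$ factors through $H_1(G\setminus\{p\};\mathbb{Q})$.
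The space $G\setminus\{p\}$ deformation retracts onto the subgraph obtained by removing the vertex $p$ and its $\deg(p)$ edges, and this subgraph is connected by Step~2.
Hence
\[
b_1(G)\le b_1(G\setminus\{p\})=\bigl(|E|-\deg(p)\bigr)-\bigl(|V|-1\bigr)+1=b_1(G)+1-\deg(p).
\]
Thus $\deg(p)\le1$.
Since $p\notin X$, the graph is not a single point, and so $p$ is a leaf.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $X$ be a nonempty subset of a finite connected metric graph $G$.
When $G$ has leaves, assume that $\ddH(\partial G,X)<\dH(G,X)$.
Then
\[
\dgh(G,X)\ge\min\left\{\dH(G,X),\tfrac{\sys(G)}{12}\right\}.
\]
In particular, $\dgh(G,X)<\frac{e(G_0)}{24}$ implies $\dgh(G,X)=\dH(G,X)$.
\end{theorem}

\begin{proof}
A farthest point from $X$ exists, and by assumption it is not a leaf, so Proposition~\ref{prop:leaf} gives the inequality.
The last sentence follows from $e(G_0)\le\sys(G)$ and $\dgh(G,X)\le\dH(G,X)$.
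\end{proof}

\section{The constant $\frac1{12}$ is optimal}
\label{sec:sharp}

The next result shows that Theorem~\ref{thm:main} fails if $\frac1{12}$ is replaced by any larger constant.
The construction borrows two devices from~\cite{AMMVZ}: folding a circle onto a tripod (their Section~6) and shifting the summands of a wedge (their Section~3).

\begin{theorem}
\label{thm:sharp}
For every $\eps>0$, some finite connected metric graph $G$ with $\sys(G)=12$ has a subset $X\supseteq\partial G$ with $\dH(G,X)\ge6$ and $\dgh(G,X)\le1+\eps$.
\end{theorem}

\begin{proof}
All spaces below have a basepoint, denoted $o$.
Call two of them \emph{$s$-close} if they admit a correspondence of distortion at most $2s$ in which each related pair $(a,b)$ satisfies $|d(o,a)-d(o,b)|\le s$.
In a wedge, the distance between points of different summands is the sum of their distances to $o$.
Hence two wedges are $s$-close if their summands can be matched in $s$-close pairs.

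\step{Step 1: Fold away a loop.}
Form $A$ from a triangle with sides of length $4$ by joining each corner to a new vertex $o$ with an edge of length $6$.
Let $K$ be the set of corners.
Folding each side in half gives a $1$-Lipschitz map $\varphi\colon A\to A'$ that sends $K$ to a single point $c$.
The graph $A'$ has three edges of length $6$ from $o$ to $c$ and three leaf edges of length $2$ at $c$.
We have $d(o,\varphi(a))=d(o,a)$ and $d(c,\varphi(a))=d(a,K)$, and we claim that
\begin{equation}
\label{eq:fold}
d(a,a')-4\le d(\varphi(a),\varphi(a'))\le d(a,a')\qquad\text{for all }a,a'\in A.
\end{equation}
For the lower bound, take a geodesic from $\varphi(a)$ to $\varphi(a')$.
If it contains $c$, its length is $d(a,K)+d(a',K)\ge d(a,a')-4$.
If it avoids $c$, then either it lies in a leaf edge, in which case $d(a,a')\le4$, or it lifts to a path of the same length from $a$ to $a'$.

Let $N\subseteq A$ be a finite $\eps$-net containing the midpoints of the three sides.
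Build $B$ from $A'$ by attaching, for each $z\in N$, an edge of length $1$ from $\varphi(z)$ to a new leaf $y_z$.
The set $Y=\{o\}\cup\{y_z\mid z\in N\}$ contains every leaf of $B$.
For $z\ne z'$, the distance $d(y_z,y_{z'})=d(\varphi(z),\varphi(z'))+2$ is within $2$ of $d(z,z')$ by~\eqref{eq:fold}.
Also $d(o,y_z)=d(o,z)+1$.
Relating $o$ to $o$, and $a$ to $y_z$ whenever $d(a,z)\le\eps$, shows that $A$ and $Y$ are $(1+\eps)$-close.

\step{Step 2: Interpolate.}
Let $S$ be a circle of length $12$.
Both $S\vee B$ and $A$ have systole $12$ and first Betti number $3$.
Each can be turned into $S\vee S\vee S$ with the systole staying at least $12$: pick a spanning tree, lengthen the three remaining edges to at least $12$, shrink the tree to a point, and shorten the three resulting loops to length $12$.
Do this in finitely many moves, each of which changes the length of one edge by at most $1$.
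Under the map that rescales or contracts that edge, all distances change by at most $1$.
We obtain graphs $W_0=S\vee B,\,W_1,\,\dots,\,W_n=A$ of systole at least $12$ in which consecutive terms are $1$-close.

\step{Step 3: Shift.}
Define
\[
G=W_0\vee W_0\vee W_1\vee\dots\vee W_n
\qquad\text{and}\qquad
X=Y\vee W_0\vee W_1\vee\dots\vee W_n,
\]
where $Y$ lies in the first copy of $W_0=S\vee B$.
Then $\sys(G)=12$ and $\partial G\subseteq X$.
In that first copy, the point of $S$ opposite to $o$ is at distance $6$ from $X$.
Match the summands $W_0,W_0,W_1,\dots,W_{n-1},W_n$ of $G$, in this order, with the summands $W_0,W_1,W_2,\dots,W_n,Y$ of $X$.
Every matched pair is $(1+\eps)$-close, so $\dgh(G,X)\le1+\eps$.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

The equality of the two distances comes down to the fact that deleting a point other than a leaf either disconnects a graph or lowers its first Betti number.
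This determines the best threshold in terms of the systole, and leaves the following open.

\begin{question}
What is the best constant if the threshold is measured by $e(G_0)$?
It is at least $\frac1{12}$ by Theorem~\ref{thm:main}, and at most $\frac16$ by the example on the circle in~\cite[Section~5]{AMMVZ}.
\end{question}

\begin{question}
Can deleting a farthest point give sharp lower bounds for subsets of metric simplicial complexes of higher dimension?
\end{question}

\end{document}
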